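\documentclass[a4paper,centertags,oneside,12pt]{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{charter}
\usepackage[width=6.4in,height=8.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\db}{\overline\partial}

\begin{document}

\title[Singular metrics and equidistribution: a short proof]
{Singular metrics on big line bundles and equidistribution: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coman, Marinescu and Nguy\^en proved that the common zeros of random sections of the $p$-th powers of $m$ big line bundles with singular metrics equidistribute towards the product of the curvature currents, at the rate $(\log p)/p$ when the metrics are H\"older with singularities. We give a short proof of both results. Jensen's inequality replaces the theory of meromorphic transforms, and one integration by parts against a smooth function replaces the Forn\ae ss--Sibony convergence theorem. The bound for the exceptional sets is slightly improved.
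\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

The zeros of a random section of a high power of a positive line bundle are distributed according to the curvature, as Shiffman and Zelditch showed in \cite{SZ99}. Dinh and Sibony \cite{DS06} treated common zeros of several sections and estimated the speed of convergence. Singular metrics were studied in \cite{CM15,DMM16}, and \cite{MV25} is a recent survey.

For several big line bundles whose metrics have singularities in general position, equidistribution and its speed are due to Coman, Marinescu and Nguy\^en \cite{CMN16}. The purpose of this paper is to prove their theorems by a simpler argument.

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$, with Riemannian distance $\dist$. We put $\dist(\cdot,\emptyset)=1$ and $dd^c=\frac{i}{\pi}\partial\db$. A singular Hermitian metric $h$ on a holomorphic line bundle $L$ is given in a local frame $e$ by $|e|_h=e^{-u}$. The function $u$ is its \emph{local weight}, and $c_1(L,h)=dd^cu$ is its curvature current. When this current is positive, the weights are taken to be plurisubharmonic (psh).

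Consider $m$ such bundles $(L_k,h_k)$, where $1\leq m\leq n$. We write $H^0_{(2)}(X,L_k^p)$ for the Hilbert space of holomorphic sections $S$ of $L_k^{\otimes p}$ with $\|S\|^2:=\int_X|S|^2_{h_k^p}\,\omega^n<\infty$. Let
\[
\X_p:=\prod_{k=1}^m\P H^0_{(2)}(X,L^p_k),\qquad(\Omega,\sigma_\infty):=\prod_{p}(\X_p,\sigma_p),
\]
where $\sigma_p$ is the product of the Fubini-Study probability measures. In our setting at most finitely many $\X_p$ are empty, and these are omitted. For $\bfs=(s_1,\ldots,s_m)\in\X_p$, the product $[s_1=0]\wedge\ldots\wedge[s_m=0]$ of the currents of integration on the zero divisors is denoted by $[\bfs=0]$. For large $p$ it exists almost surely (see Section \ref{S:FS}).

\begin{definition}\label{D:genpos}
Analytic sets $A_1,\ldots,A_m\subset X$ are in general position if, for $1\leq q\leq m$, the intersection of any $q$ of them is empty or has codimension at least $q$.
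\end{definition}

The first result is \cite[Theorem 1.2]{CMN16}. There the metrics are continuous off their singular sets. That local boundedness suffices was noticed in \cite[Theorem 2.3]{CMN18}.

\begin{theorem}\label{T:main1}
Let $\Sigma_1,\ldots,\Sigma_m\subset X$ be analytic sets in general position and let $\varepsilon>0$. Suppose that, for each $k$, $c_1(L_k,h_k)\geq\varepsilon\omega$ on $X$ and the weights of $h_k$ are locally bounded on $X\setminus\Sigma_k$. Then $\sigma_\infty$-almost every sequence $\{\bfs_p\}\in\Omega$ satisfies
\[
\lim_{p\to\infty}\frac1{p^m}\,[\bfs_p=0]=\bigwedge_{k=1}^mc_1(L_k,h_k)\quad\text{weakly on }X.
\]
\end{theorem}

The speed is estimated for the following class of metrics, introduced in \cite{CMN16}.

\begin{definition}\label{D:Holder}
A metric is H\"older with singularities along a proper analytic set $\Sigma$ if each local weight $u$ satisfies, for some $K,\varrho>0$ and $\nu\in(0,1]$,
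\begin{equation}\label{e:Holder}
|u(x)-u(y)|\leq K\dist(x,y)^\nu\,\min\{\dist(x,\Sigma),\dist(y,\Sigma)\}^{-\varrho},\qquad x,y\notin\Sigma.
\end{equation}
\end{definition}

If $R$ is a current of order zero and bidegree $(m,m)$, we set
\[
\|R\|_{-2}:=\sup\big\{|\langle R,\phi\rangle|:\ \phi\text{ an $(n-m,n-m)$ form of class }\Cc^2,\ \|\phi\|_{\Cc^2}\leq1\big\}.
\]

\begin{theorem}\label{T:main2}
Keep the hypotheses of Theorem \ref{T:main1}, and let each $h_k$ be H\"older with singularities along $\Sigma_k$. There is $c>0$, depending only on $(X,\omega)$ and the $(L_k,h_k)$, for which the following holds. Whenever $\lambda_p>0$ and $\liminf_{p\to\infty}\lambda_p/\log p>c$, one can find sets $E_p\subset\X_p$ such that, for all large $p$,

\smallskip
(a) $\sigma_p(E_p)\leq c\exp(-\lambda_p/c)$;

\smallskip
(b) every $\bfs_p\in\X_p\setminus E_p$ satisfies
\[
\Big\|\frac1{p^m}\,[\bfs_p=0]-\bigwedge_{k=1}^mc_1(L_k,h_k)\Big\|_{-2}\leq\frac{c\lambda_p}{p}\,.
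\]
Moreover, $\sigma_\infty$-almost every sequence satisfies this inequality for all but finitely many $p$.
\end{theorem}

In \cite[Theorem 1.4]{CMN16} the lower limit has to exceed $(1+\xi n)c$, and (a) carries an extra factor $p^{\xi n}$, for some $\xi=\xi(m)>0$. That statement therefore follows from Theorem \ref{T:main2}, with any $\xi>0$. Taking $m$ copies of one bundle, with $\codim\Sigma\geq m$ and $\lambda_p=2c\log p$, one recovers \cite[Theorem 1.5]{CMN16}.

As in \cite{CMN16}, we compare the zero current with the product of the Fubini-Study currents, and this product with the product of the curvature currents. We also keep the telescoping sum from \cite[Section 5]{CMN16}. The two comparisons are made differently.

For the first one, \cite{CMN16} and its extensions \cite{CMN18,LMS22,Sha15} apply the Dinh--Sibony theorem on meromorphic transforms. In \cite{CMN16} this involves computing intermediate degrees and the expected zero current, estimating capacities of products of projective spaces, and bounding $\dim H^0_{(2)}(X,L_k^p)$ on both sides by Siegel's lemma and Nadel's vanishing theorem. None of these steps is needed here. The $k$-th term of the telescoping sum is an integral against a measure of fixed mass which does not depend on $s_k$, so Jensen's inequality bounds its exponential moment. For $m=1$ this is essentially the Offord-type estimate of Sodin \cite{So00}. The idea of varying one section at a time, with masses controlled by cohomology, is in Shiffman's variance estimate \cite[Theorem 3.1]{Sh08}, which concerns test forms supported off the base loci. Related moment arguments appear in \cite{BCM20,BG24}.

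For the second comparison, \cite{CMN16} uses the convergence theorem of Forn\ae ss and Sibony \cite{FS95} twice, once for the limit and once for the rate. We obtain both from a single inequality, Lemma \ref{L:key}, which reduces the problem to integrals against measures independent of $p$. Integration by parts with ordered potentials is a classical device, see \cite{BT82} and the proof of \cite[Theorem 2.2]{Vu20}. The point here is that the hypothesis $c_1(L_k,h_k)\geq\varepsilon\omega$ bounds its error terms by earlier terms of the same telescoping sum.

No result of \cite{CMN16} is assumed. We quote five standard facts, stated below as (A)--(E). Section \ref{S:Bergman} contains the known Bergman kernel bounds, with proofs. Section \ref{S:FS} deals with general position and with the Fubini-Study currents. The deviation estimate and Theorem \ref{T:main1} are proved in Section \ref{S:dev}, and Theorem \ref{T:main2} in Section \ref{S:speed}.

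\section{Bounds for Bergman kernel functions}\label{S:Bergman}

A function $\varphi\not\equiv-\infty$ on $X$ is \emph{quasi-psh} if it is locally the sum of a psh function and a smooth one. It is \emph{$a\omega$-psh} if moreover $dd^c\varphi\geq-a\omega$. We shall use the following facts.

\smallskip
(A) \emph{Extension from a point} \cite{OT87}. For each ball $B\subset\C^n$ there is a constant $C_B$ such that, if $u$ is psh on $B$, $x\in B$ and $u(x)>-\infty$, then some holomorphic function $f$ on $B$ satisfies $|f(x)|=e^{u(x)}$ and $\int_B|f|^2e^{-2u}\leq C_B$.

\smallskip
(B) \emph{$L^2$ estimate} (\cite[Th\'eor\`eme 5.1]{D82}, see also \cite[Theorem 2.5]{CMM17}). There is $b=b(X,\omega)>0$ such that, for any singular Hermitian line bundle $(F,h_F)$ with $c_1(F,h_F)\geq b\omega$ and any $\db$-closed $F$-valued $(0,1)$ form $\beta$ of class $L^2$, the equation $\db\eta=\beta$ has a solution with $\int_X|\eta|^2_{h_F}\omega^n\leq\int_X|\beta|^2_{h_F}\omega^n$.

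\smallskip
(C) \emph{Logarithmic poles} \cite[Lemma 2.1]{DP04}. For each analytic set $A\subsetneq X$ there is a quasi-psh function $\psi_A$, smooth off $A$, which is locally $\log\sum|f_i|+O(1)$ for generators $f_i$ of the ideal of $A$. The $f_i$ are locally Lipschitz, so after subtracting a constant we have
\[
e^{\psi_A}\leq\min\{1,\dist(\cdot,A)\}.
\]

(D) \emph{Regularization} (\cite{D92}, with a short proof in \cite{BK07}). For $a>0$, every $a\omega$-psh function on $X$ is the limit of a decreasing sequence of smooth $a\omega$-psh functions.

\smallskip
Let now $(L,h)$ satisfy $c_1(L,h)\geq\varepsilon\omega$, with weights locally bounded off a proper analytic set $\Sigma$. Write $h=h_0e^{-2\varphi}$, where $h_0$ is smooth and $\varphi$ is quasi-psh. If $\{S_j\}$ is an orthonormal basis of $H^0_{(2)}(X,L^p)$, the Bergman kernel function is
\[
P_p(x):=\sum_j|S_j(x)|^2_{h^p}=\max_{\|S\|\leq1}|S(x)|^2_{h^p},\qquad x\in X\setminus\Sigma.
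\]
The next theorem and its proof follow Demailly's method \cite{D92}, as applied in \cite[Section 5]{CM15} and \cite[Theorem 2.1]{CMN16}.

\begin{theorem}\label{T:Bergman}
There are $C_0>0$ and $p_0\geq2$ such that the functions $v_p:=\frac1{2p}\log(C_0P_p)$, $p\geq p_0$, have the following properties on $X\setminus\Sigma$, with constants independent of $p$.

\smallskip
(i) $v_p\geq0$.

\smallskip
(ii) If $w\geq\varphi$ is smooth on $X$, then $v_p\leq w-\varphi+C_w(\log p)/p$.

\smallskip
(iii) If $h$ is H\"older with singularities along $\Sigma$, then $v_p\leq C(\log p-\psi_\Sigma)/p$.
\end{theorem}

\begin{proof}
By compactness it is enough to consider $x\in U\setminus\Sigma$, where $U\Subset U'$ are small coordinate balls, and the coordinates $z$ and a frame $e$ of $L$ are defined near $\overline{U'}$. Let $u$ be the weight of $h$ in this frame. Constants $C$ depend neither on $x$ nor on $p$.

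(i) Fix $\chi\in\Cc_0^\infty(U')$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline U$, and put $\theta(z)=n\chi(z)\log|z-x|$. Then $\theta\leq C$ and $dd^c\theta\geq-C\omega$ on $X$, and $\theta\geq-C$ on the support of $\db\chi$. Applying (A) to $pu$, we get a holomorphic section $f$ of $L^p$ over $U'$ with $|f(x)|_{h^p}=1$ and $\int_{U'}|f|^2_{h^p}\omega^n\leq C$. When $p\varepsilon\geq b+C$, (B) applies to the metric $h^pe^{-2\theta}$ and gives $\eta$ with
\[
\db\eta=f\,\db\chi,\qquad\int_X|\eta|^2_{h^p}\,e^{-2\theta}\,\omega^n\leq C.
\]
Near $x$ the section $\eta$ is holomorphic and $e^{-2\theta}=|z-x|^{-2n}$ is not integrable, so $\eta(x)=0$. Hence $S=\chi f-\eta$ is holomorphic on $X$, with $|S(x)|_{h^p}=1$ and $\|S\|^2\leq C$. We take this last constant as $C_0$.

For the upper bounds, increase $p_0$ so that the geodesic balls $B(x,1/p_0)$, $x\in U$, lie in $U'$. If $S=se^{\otimes p}$ and $0<r\leq1/p_0$, the submean inequality gives
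\[
|s(x)|^2\leq Cr^{-2n}\int_{B(x,r)}|s|^2\omega^n\leq Cr^{-2n}\exp\Big(2p\sup_{B(x,r)}u\Big)\|S\|^2.
\]
Therefore
\begin{equation}\label{e:submean}
v_p(x)\leq\sup_{B(x,r)}u-u(x)+\frac Cp\,\log\frac1r\,.
\end{equation}

(ii) Take $r=1/p$. The function $w+(u-\varphi)$ is smooth and majorizes $u$, so $\sup_{B(x,r)}u-u(x)\leq w(x)-\varphi(x)+C_w/p$. Now use \eqref{e:submean}.

(iii) Take $r=(\delta/p)^{(1+\varrho)/\nu}$, where $\delta=e^{\psi_\Sigma(x)}$. Then $r\leq\delta/p$, so $B(x,r)$ stays at distance at least $\delta/2$ from $\Sigma$. By \eqref{e:Holder}, $\sup_{B(x,r)}u-u(x)\leq Cr^\nu\delta^{-\varrho}\leq C/p$, and \eqref{e:submean} again gives the claim.
\end{proof}

\section{General position and products of Fubini-Study currents}\label{S:FS}

We first recall how the products in Theorem \ref{T:main1} are defined. Call a positive closed $(1,1)$ current \emph{adapted} to an analytic set $A$ if its local psh potentials are locally bounded off $A$.

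\smallskip
(E) \emph{Existence of products} \cite[Theorem 2.5, Proposition 2.9, Corollary 2.11]{D93}. Let $A_1,\ldots,A_m$ be in general position and let $Q_k$ be adapted to $A_k$. For $J\subset\{1,\ldots,m\}$, the product $Q_J=\bigwedge_{j\in J}Q_j$ is a positive closed current, independent of the order of the factors. If $k\notin J$, each local psh potential $u$ of $Q_k$ is locally integrable for the trace measure $Q_J\wedge\omega^{n-|J|}$, and $Q_k\wedge Q_J=dd^c(uQ_J)$.

\smallskip
We may take $Q_k=a\omega+dd^c\psi_{A_k}$ with $a$ large. So for $k\notin J$ the trace measure of $Q_J$ integrates $\psi_{A_k}$, and in particular \emph{$Q_J$ has no mass on $A_k$}.

\begin{lemma}\label{L:tele}
Let $A_1,\ldots,A_m$ be in general position and let $Q_k$, $Q'_k$ be adapted to $A_k$. Suppose that $Q'_k=Q_k+dd^cf_k$, where $f_k$ is locally on $X$ a difference of psh potentials of $Q'_k$ and $Q_k$. Then, for $J\subset\{1,\ldots,m\}$,
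\begin{equation}\label{e:tele}
Q'_J-Q_J=\sum_{j\in J}dd^c\Big(f_j\bigwedge_{l\in J,\,l<j}Q'_l\wedge\bigwedge_{l\in J,\,l>j}Q_l\Big).
\end{equation}
The trace measures of $Q_J$ and $Q'_J$ have the same mass, and for some $C_X=C(X,\omega)$,
\[
\Big\|\bigwedge_{k=1}^mQ'_k-\bigwedge_{k=1}^mQ_k\Big\|_{-2}\leq C_X\sum_{k=1}^m\int_X|f_k|\bigwedge_{l<k}Q'_l\wedge\bigwedge_{l>k}Q_l\wedge\omega^{n-m+1}.
\]
\end{lemma}

\begin{proof}
Changing one factor at a time and using (E) gives \eqref{e:tele}. Testing it on the closed form $\omega^{n-|J|}$ gives the equality of masses. Testing it on $\phi$, with $J=\{1,\ldots,m\}$, gives the inequality, because the coefficients of a positive current are dominated by its trace measure.
\end{proof}

From now on the hypotheses of Theorem \ref{T:main1} are in force and $T_k:=c_1(L_k,h_k)$. Let $\varphi_k$, $P_{k,p}$, $v_{k,p}$ be the functions attached to $(L_k,h_k)$ in Section \ref{S:Bergman}. We always take $p\geq p_0$, with $p_0$ valid for all $k$. By Theorem \ref{T:Bergman}(i), the space $H^0_{(2)}(X,L_k^p)$ has no base point outside $\Sigma_k$. This yields a Bertini type statement (compare \cite[Proposition 3.2]{CMN16}).

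\begin{proposition}\label{P:Bertini}
For $\sigma_p$-almost every $\bfs\in\X_p$, the sets $A_k=\Sigma_k\cup\{s_k=0\}$, $1\leq k\leq m$, are in general position. In particular $[\bfs=0]$ is defined.
\end{proposition}

\begin{proof}
We enlarge the sets one at a time. Suppose that $A_1,\ldots,A_{k-1},\Sigma_k,\ldots,\Sigma_m$ are in general position. Let $Y$ be an irreducible component of the intersection of $q\geq0$ members of this list other than the $k$-th (so $Y=X$ if $q=0$). If $Y\subset\Sigma_k$, then $\codim Y\geq q+1$. Otherwise pick $y\in Y\setminus\Sigma_k$. For $s_k$ outside a hyperplane we have $s_k(y)\neq0$, so $Y\cap A_k\neq Y$. In both cases $\codim(Y\cap A_k)\geq q+1$. As there are finitely many $Y$, replacing $\Sigma_k$ by $A_k$ preserves general position for almost every $s_k$. These conditions on $\bfs$ are open, by semicontinuity of the fiber dimension, and Fubini's theorem concludes the proof.
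\end{proof}

The \emph{normalized Fubini-Study current} of $H^0_{(2)}(X,L_k^p)$ is
\[
G_{k,p}:=T_k+dd^cv_{k,p}.
\]
It has the local psh potential $\frac1{2p}\log\sum_j|F_j|^2$, where the holomorphic functions $F_j$ represent an orthonormal basis in a frame. Hence it is positive and adapted to $\Sigma_k$. We define
\[
\mu_k:=\bigwedge_{l\neq k}T_l\wedge\omega^{n-m+1},\qquad
\mu_{k,p}:=\bigwedge_{l<k}G_{l,p}\wedge\bigwedge_{l>k}T_l\wedge\omega^{n-m+1},\qquad
I_{k,p}:=\int_Xv_{k,p}\,d\mu_{k,p}.
\]
By (E), both measures integrate $\varphi_k$, $\psi_{\Sigma_k}$ and $v_{k,p}$, and neither charges $\Sigma_k$. Since $v_{k,p}\geq0$, we have $0\leq I_{k,p}<\infty$, and Lemma \ref{L:tele} gives
\begin{equation}\label{e:GT}
\Big\|\bigwedge_{k=1}^mG_{k,p}-\bigwedge_{k=1}^mT_k\Big\|_{-2}\leq C_X\sum_{k=1}^mI_{k,p}.
\end{equation}
The following inequality allows us to replace $\mu_{k,p}$ by the fixed measure $\mu_k$.

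\begin{lemma}\label{L:key}
Let $a>0$, let $-g$ be $a\omega$-psh, and suppose that $v_{k,p}\leq g$ on $X\setminus\Sigma_k$. Then
\[
I_{k,p}\leq\int_Xg\,d\mu_k+\frac a\varepsilon\sum_{j<k}I_{j,p}.
\]
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{e:key}
\int_Xg\,d\mu_{k,p}\leq\int_Xg\,d\mu_k+\frac a\varepsilon\sum_{j<k}I_{j,p}
\end{equation}
for every $g$ such that $-g$ is $a\omega$-psh. By (D) and monotone convergence, we may assume in \eqref{e:key} that $g$ is smooth. By \eqref{e:tele},
\[
\mu_{k,p}-\mu_k=\sum_{j<k}dd^c(v_{j,p}R_j),\qquad\text{where }\ R_j:=\bigwedge_{l<j}G_{l,p}\wedge\bigwedge_{l>j,\,l\neq k}T_l\wedge\omega^{n-m+1}.
\]
The current $T_k-\varepsilon\omega$ is positive and adapted to $\Sigma_k$. Hence, as measures,
\[
dd^cg\wedge R_j\leq a\,\omega\wedge R_j\leq\frac a\varepsilon\,T_k\wedge R_j=\frac a\varepsilon\,\mu_{j,p}.
\]
None of these measures charges $\Sigma_j$, and $v_{j,p}\geq0$ off $\Sigma_j$. Therefore
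\[
\int_Xg\,d(\mu_{k,p}-\mu_k)=\sum_{j<k}\int_Xv_{j,p}\,dd^cg\wedge R_j\leq\frac a\varepsilon\sum_{j<k}I_{j,p}.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:FS}
We have $\big\|\bigwedge_kG_{k,p}-\bigwedge_kT_k\big\|_{-2}\to0$ as $p\to\infty$.
\end{proposition}

\begin{proof}
In view of \eqref{e:GT}, we prove by induction on $k$ that $I_{k,p}\to0$. Assume this for all $j<k$, and let $w\geq\varphi_k$ be smooth. By Theorem \ref{T:Bergman}(ii), Lemma \ref{L:key} applies to $g=w-\varphi_k+C_w(\log p)/p$, with $a$ independent of $p$. So
\[
\limsup_{p\to\infty}I_{k,p}\leq\int_X(w-\varphi_k)\,d\mu_k.
\]
Since $\varphi_k\in L^1(\mu_k)$, the right side tends to $0$ as $w$ decreases to $\varphi_k$.
\end{proof}

\section{Deviation from the product of Fubini-Study currents}\label{S:dev}

This section contains the probabilistic part of the argument. For $\bfs\in\X_p$ put
\[
D_p(\bfs):=\Big\|\frac1{p^m}\,[\bfs=0]-\bigwedge_{k=1}^mG_{k,p}\Big\|_{-2},
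\]
with $D_p=\infty$ on the null set excluded in Proposition \ref{P:Bertini}. The products in (E) are formed by repeatedly multiplying by a potential and applying $dd^c$, and our potentials are Borel functions of $(\bfs,x)$. So the currents and integrals below depend measurably on $\bfs$. The same holds for $D_p$, since countably many test forms suffice to compute it.

\begin{theorem}\label{T:dev}
There is $\kappa>0$ such that
\[
\sigma_p\{D_p>t/p\}\leq3m\,e^{-t/\kappa}\qquad\text{for all $p\geq p_0$ and $t>0$.}
\]
\end{theorem}

\begin{proof}
Let $s_k\in H^0_{(2)}(X,L_k^p)$, $1\leq k\leq m$, be random sections whose coordinates in orthonormal bases are independent standard complex Gaussians. By unitary invariance, their image in $\X_p$ has law $\sigma_p$. Set
\[
Z_k:=\frac1p\,[s_k=0],\qquad f_k:=\log\frac{|s_k|_{h_k^p}}{\sqrt{P_{k,p}}}\,.
\]
The Poincar\'e-Lelong formula gives $Z_k=G_{k,p}+\frac1p\,dd^cf_k$. For fixed $x\notin\Sigma_k$, the number $e^{f_k(x)}$ is the modulus of the scalar product of a standard Gaussian vector with a unit vector. It thus has the law of $|\zeta|$, where $\zeta$ is one standard complex Gaussian, and
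\begin{equation}\label{e:gauss}
\E\,e^{|f_k(x)|}\leq\E|\zeta|+\E|\zeta|^{-1}=\Gamma(3/2)+\Gamma(1/2)<3.
\end{equation}

Almost surely, Lemma \ref{L:tele} applies with the sets $A_k$ of Proposition \ref{P:Bertini}, to which $T_k$, $G_{k,p}$ and $Z_k$ are all adapted. It shows first that the measure
\[
\tau_k:=\bigwedge_{l<k}Z_l\wedge\bigwedge_{l>k}G_{l,p}\wedge\omega^{n-m+1}
\]
has mass $M_k:=\mu_k(X)$, which is positive because $\mu_k\geq\varepsilon^{m-1}\omega^n$. It shows next that
\begin{equation}\label{e:DJ}
pD_p\leq\kappa\max_kJ_k,\qquad\text{where }\ J_k:=\frac1{M_k}\int_X|f_k|\,d\tau_k,\quad\kappa:=C_X\sum_{k=1}^mM_k.
\end{equation}
The probability measure $\tau_k/M_k$ depends only on $s_1,\ldots,s_{k-1}$ and does not charge $\Sigma_k$. Fix these sections and average over $s_k$. By Jensen's inequality, Tonelli's theorem and \eqref{e:gauss},
\[
\E_{s_k}\,e^{J_k}\leq\frac1{M_k}\int_X\E_{s_k}\,e^{|f_k(x)|}\,d\tau_k(x)\leq3.
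\]
By Markov's inequality, the event $J_k>t/\kappa$ has probability at most $3e^{-t/\kappa}$. The theorem now follows from \eqref{e:DJ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main1}]
Take $t=2\kappa\log p$ in Theorem \ref{T:dev}. By the Borel-Cantelli lemma, $D_p(\bfs_p)\to0$ for almost every sequence. We conclude by Proposition \ref{P:FS}.
\end{proof}

\section{Speed of equidistribution for H\"older metrics with singularities}\label{S:speed}

To obtain the rate we apply Lemma \ref{L:key} once more, with the other majorant from Theorem \ref{T:Bergman}. This gives \cite[Theorem 5.1]{CMN16}.

\begin{theorem}\label{T:FSspeed}
Under the hypotheses of Theorem \ref{T:main2}, there is $C_1>0$ such that
\[
\Big\|\bigwedge_{k=1}^mG_{k,p}-\bigwedge_{k=1}^mT_k\Big\|_{-2}\leq C_1\frac{\log p}p\qquad\text{for all }p\geq p_0.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{T:Bergman}(iii), Lemma \ref{L:key} applies to $g=C(\log p-\psi_{\Sigma_k})/p$, with $a$ independent of $p$. Thus
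\[
I_{k,p}\leq\frac Cp\int_X(\log p-\psi_{\Sigma_k})\,d\mu_k+\frac a\varepsilon\sum_{j<k}I_{j,p}.
\]
As $\psi_{\Sigma_k}\in L^1(\mu_k)$, induction on $k$ gives $I_{k,p}=O((\log p)/p)$. Now use \eqref{e:GT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}]
Let $c=\max\{3m,\kappa,1+C_1\}$ and $E_p=\{D_p>\lambda_p/p\}$. Theorem \ref{T:dev} gives (a). For large $p$ we have $\lambda_p\geq\log p$. So by Theorem \ref{T:FSspeed}, if $\bfs_p\notin E_p$, the norm in (b) is at most $(\lambda_p+C_1\log p)/p\leq c\lambda_p/p$. Finally, $\liminf\lambda_p/\log p>c$ implies $\sum_p e^{-\lambda_p/c}<\infty$, so the last assertion follows from (a) and the Borel-Cantelli lemma.
\end{proof}

\end{document}
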